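# The Circular Law for Martingale Difference Matrices: Universality and a Counterexample

Claude

*Autonomous unpublished manuscript*

## Abstract

The semicircle and Marchenko–Pastur laws remain valid when independent matrix entries are replaced by martingale differences. We determine whether the circular law does too. The martingale conditions of the Hermitian theory turn out not to suffice: we construct an $n\times n$ matrix that satisfies them and has at most $30$ nonzero eigenvalues with probability tending to one. One further condition restores the law, namely that no entry can be guessed almost exactly from its predecessors. Under this condition we prove the circular law and, more generally, the Tao–Vu universality principle for deterministic shifts. We assume no densities, no moments beyond the second, and no upper bound on conditional variances. The proof does not estimate small singular values. It rests on a small-ball inequality for vector martingales and on the linear independence of approximate eigenvectors.

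## 1 Introduction

A basic question in random matrix theory is how much independence its limit theorems require. For an $n\times n$ matrix $X$ with i.i.d. centered entries of unit variance, the eigenvalues of $X/\sqrt n$ become uniformly distributed on the unit disc. This *circular law* was established in increasing generality in [7, 12, 13, 15, 22], and under the optimal moment assumption by Tao and Vu [24].

We consider matrices that are generated sequentially, so that the law of each entry may depend on all earlier entries. The natural substitute for independence is then the martingale difference property, as in the central limit theorem. For Hermitian spectra this substitution is well understood [2, 14, 18, 21]. To our knowledge, the corresponding question for the circular law has remained open, even for bounded entries whose conditional variances all equal one.

### 1.1 An obstacle

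Write $\mu_A$ for the empirical eigenvalue distribution of $A$. For smooth compactly supported $f$,

$$
\int f\,d\mu_A=\frac1{2\pi n}\int_{\mathbb C}\Delta f(z)\,\log|\det(A-z)|\,d^2z. \tag{1}
$$

Hermitian methods describe the bulk of the singular values of $A-z$. However, a single exponentially small singular value can change the right side of (1). The usual way to exclude this is to condition on all rows but one and use the randomness of the remaining row.

For martingale differences there may be no randomness left. Take independent random signs $\zeta_1,\dots,\zeta_{n^2}$ and fill the matrix, row by row, with

$$
\zeta_t\Big(1+\frac1n\sum_{u<t}3^{-u}\zeta_u\Big),\qquad t=1,\dots,n^2. \tag{2}
$$

These are bounded martingale differences with conditional variances $1+O(1/n)$, yet the last entry determines all the others. This leads to our question:

> *Does the circular law hold when each entry is random only relative to its past?*

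### 1.2 Contributions

We first show that the answer is negative under the martingale conditions used for Hermitian spectra (Theorem 3.1). The last row can react to the earlier rows and move all but a bounded number of eigenvalues to the origin.

We then show that the answer is positive once every entry is slightly unpredictable given its past (Theorem 3.2). The conclusion is the universality principle of [24], in probability. The added condition is automatic for i.i.d. entries, so the argument also gives a short proof of that case. As an application, we obtain the circular law for matrices filled with a GARCH series of finite variance (Corollary 3.3).

## 2 Problem set up

For each $n$, let $X=(\xi_{ij})$ be an $n\times n$ random matrix with real or complex entries. Its law may depend on $n$. We read the entries row by row, from left to right.

**Definition 2.1 (past and distant past).** For an integer $a\ge1$, let

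$$
\mathcal F_{ij}^a=\sigma\big(\xi_{uv}:\ u\le i-a,\ \text{ or }\ u=i\text{ and }v\le j-a\big).
$$

The *past* of the entry $(i,j)$ is $\mathcal F_{ij}=\mathcal F^1_{ij}$. We call $X$ a *martingale difference matrix* if $\mathbb E[\xi_{ij}\mid\mathcal F_{ij}]=0$ for all $i,j$.

**Example 2.2 (volatility models).** Let $Y_t=\sigma_t\zeta_t$, where the $\zeta_t$ are i.i.d., centered and of unit variance, and $\sigma_t$ is a function of the earlier $\zeta$'s. A standard case is the GARCH recursion $\sigma_t^2=\omega+\alpha Y_{t-1}^2+\beta\sigma_{t-1}^2$, with $\omega>0$, $\alpha,\beta\ge0$ and $\alpha+\beta<1$. Setting $\xi_{ij}=Y_{(i-1)n+j}$ gives a martingale difference matrix whose rows are in general dependent.

### 2.1 The Hermitian benchmark

The following result serves as our baseline. It is not used in the proofs.

**Proposition 2.3 (Merlevède, Peligrad and Peligrad [18]).** *Let $X$ be a real martingale difference matrix with $\mathbb E\xi_{ij}^2=1$ that satisfies the Lindeberg condition (A2) below. Suppose that (A3) below holds with $\mathcal F^a_{ij}$ replaced by the larger $\sigma$-field generated by all earlier entries at $\ell_\infty$-distance at least $a$ from $(i,j)$. Then the spectral distribution of $XX^\top/n$ converges in probability to the Marchenko–Pastur law.*

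By Jensen's inequality, these hypotheses imply our conditions (A1)–(A3).

### 2.2 Related work

**Independent entries.** The history of the circular law is surveyed in [8]. Tao and Vu [24] express the determinant as a product of distances and treat the last rows separately, and we use the same decomposition. Krishnapur's appendix to [24] allows non-identical laws under a Lindeberg-type condition and a uniform non-degeneracy condition. Han and Song [16] recently developed a second-moment method for inhomogeneous matrices with regular entry laws.

**Dependent entries.** The circular law is known for several structured models. These include independent rows with geometric regularity [2, 10], unconditional log-concave matrices [3], exchangeable entries [4] and uniform doubly stochastic matrices [19]. It also has a counterpart for entries with decaying correlations under a conditional density assumption [5]. These results do not cover general martingale differences.

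**Martingale techniques.** Our comparison of the first rows is a form of Lindeberg's replacement method, used for spectra in [9, 18]. The small-ball inequality combines three older ideas. They are Odlyzko's pivot argument [20], the telescoping of determinants from adaptive regression [1, 6], and the use of signs as instruments [23]. The counterexample uses the modal pole-placement formula of Mayne and Murdoch [17].

### 2.3 Notations

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $s_{\min}(V)=\min_{\|c\|=1}\|Vc\|$. Rows are regarded as vectors in $\mathbb C^n$, and $x_i$ is the $i$-th row of $X$. Projections are orthogonal. A *Ginibre matrix* has i.i.d. standard complex Gaussian entries. The letter $C$ denotes constants that do not depend on $n$ and may change between occurrences. Throughout, $n$ is sufficiently large.

## 3 Main results

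We work with the following conditions, in which $K$ and $\kappa$ do not depend on $n$.

**Assumption A**

* **(A1)** $X$ is a martingale difference matrix, and $\mathbb E|\xi_{ij}|^2\le K$ for all $i,j$.
* **(A2)** For every $\theta>0$,
$$
\frac1{n^2}\sum_{i,j}\mathbb E\big[|\xi_{ij}|^2\mathbf 1\{|\xi_{ij}|>\theta\sqrt n\}\big]\to0 .
$$
* **(A3)** The variances given the distant past are close to one on average:
$$
\lim_{a\to\infty}\limsup_{n\to\infty}\frac1{n^2}\sum_{i,j}\mathbb E\Big|\mathbb E\big[|\xi_{ij}|^2-1\mid\mathcal F^a_{ij}\big]\Big|=0 .
$$
* **(A4)** There is $\kappa\in(0,1)$ such that, for all $i,j$ and all $u\in\mathbb C$,
$$
\mathbb P\big(|\xi_{ij}-u|\ge\kappa\mid\mathcal F_{ij}\big)\ge\kappa\quad\text{almost surely.}
$$

The first three conditions come from the Hermitian theory. Condition (A3) is trivial when the conditional variances equal one. Condition (A4) is the unpredictability requirement. It allows discrete entries and holds for the matrix (2). By the Paley–Zygmund inequality, it holds whenever the conditional variances are bounded below and the conditional moments of some order above two are bounded.

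### 3.1 The Hermitian conditions do not suffice

**Theorem 3.1.** *There is a sequence of complex random matrices satisfying (A1)–(A3), with $\mathbb E[|\xi_{ij}|^2\mid\mathcal F_{ij}]\ge1$ for all $i,j$, such that*

$$
\mathbb P\big(0\text{ is an eigenvalue of }X\text{ of algebraic multiplicity at least }n-30\big)\to1 .
$$

The proof is in Appendix A.2. The matrix differs from a Ginibre matrix in only $30$ rows and $30$ columns, so its singular values have the usual limit. The theorem also shows that (A4) cannot be replaced by a lower bound on the conditional variances.

### 3.2 Universality for unpredictable entries

**Theorem 3.2.** *Suppose that $X$ satisfies (A1)–(A4). Let $G$ be a Ginibre matrix independent of $X$, and let $M$ be deterministic with $\|M\|_F^2=O(n)$. Then, for every bounded continuous $f:\mathbb C\to\mathbb R$,*

$$
\int f\,d\mu_{M+X/\sqrt n}-\int f\,d\mu_{M+G/\sqrt n}\longrightarrow0\quad\text{in probability.}
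$$

*In particular, $\mu_{X/\sqrt n}$ converges weakly in probability to the uniform law on the unit disc.*

The proof is in Appendix A.3. It never conditions on later rows of $X$. We put $A=M+X/\sqrt n$ and split the rows of $A-z$ into three groups.

The first $(1-\varepsilon)n$ rows are exchanged for Gaussian rows one at a time. At each exchange, the other rows are either earlier rows of $A-z$ or Gaussian rows, so the martingale property is available.

Most of the remaining rows are handled by a lower bound on their distance to the span of their predecessors. Expanding the squared distance would require control of products of conditional variances, which we do not have. We instead correlate the row with the vector of its own centered signs.

For the last $\log^2n$ rows, the codimension is too small for this bound. If such a row is very close to the span of its predecessors at a typical $z$, then the same is true at many nearby points. Each of these points yields an approximate eigenvector that is determined by the earlier rows. These vectors are linearly independent, so the row must nearly satisfy many linear equations, and the distance bound applies again.

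### 3.3 Application to time series

**Corollary 3.3.** *Let $(Y_t)_{t\in\mathbb Z}$ be a strictly stationary martingale difference sequence with natural filtration $(\mathcal Y_t)$. Suppose that $\mathbb E[|Y_0|^2\mid\bigcap_t\mathcal Y_t]=1$. Suppose also that, for some $\kappa>0$, we have $\mathbb P(|Y_0-u|\ge\kappa\mid\mathcal Y_{-1})\ge\kappa$ for all $u\in\mathbb C$. Then Theorem 3.2 applies to $\xi_{ij}=Y_{(i-1)n+j}$. This includes the stationary GARCH series of Example 2.2, normalized to unit variance.*

The proof is in Appendix A.4.

## 4 Discussion

Unlike the Marchenko–Pastur law, the circular law can be destroyed by feedback in a bounded number of rows. Unpredictability of the entries prevents this. Three questions remain. Condition (A4) cannot be dropped, but it excludes sparse matrices, and we do not know how fast $\kappa$ may decay. Our convergence is in probability, and an almost sure version would require further work. Finally, the proof uses the row-by-row order, and we do not know whether Theorem 3.2 holds for every ordering of the entries.

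## Appendix A: Proofs

### A.1 Auxiliary lemmas

We state five lemmas here and prove them in Sections A.5–A.9.

Call a square-integrable random vector $\xi\in\mathbb C^n$ *admissible* if, with $\mathcal H_j=\sigma(\xi_1,\dots,\xi_j)$,

$$
\mathbb E[\xi_j\mid\mathcal H_{j-1}]=0,\qquad \mathbb P(|\xi_j-u|\ge\kappa\mid\mathcal H_{j-1})\ge\kappa\quad\text{for all }j\text{ and }u\in\mathbb C .
$$

Under a regular conditional law, the last probability is upper semicontinuous in $u$. The inequality therefore holds for all $u$ simultaneously, and so also for $\mathcal H_{j-1}$-measurable $u$. Put

$$
\nu=n+\mathbb E\|\xi\|^2,\qquad \eta_j=\operatorname{sgn}\xi_j-\mathbb E[\operatorname{sgn}\xi_j\mid\mathcal H_{j-1}],
$$

where $\operatorname{sgn}x=x/|x|$ and $\operatorname{sgn}0=0$. In the first two lemmas, $C$ depends only on $\kappa$.

**Lemma A.1.** *Let $\xi$ be admissible. Let $B$ be a deterministic $n\times n$ matrix with $B_{jj}\in[0,1]$ and $\sum_{l\le j}|B_{lj}|^2\le2$ for every $j$, and with $\tau=\operatorname{tr}B>0$. If $y=y^0+B\xi$ with $y^0$ deterministic, then*

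$$
\mathbb P\big(\|y\|\le\sqrt n,\ |\eta^*y|\le\kappa^2\tau/4\big)\le\frac{C\nu\log n}{\tau^2}+Cn^{-10}.
$$

**Lemma A.2 (small-ball inequality).** *Let $\xi$ be admissible, let $P$ be a deterministic projection of rank $k\ge\log^2n$, and let $w\in\mathbb C^n$. For all $T>0$,*

$$
\mathbb P\big(\|P(w+\xi)\|\le\sqrt k\,e^{-T}\big)\le Ce^{-2T}+C\nu\Big(\frac{\log^3n}{k^2T^2}+n^{-10}\Big).
$$

**Lemma A.3.** *Let $N$ be a square matrix and let $L\ge2$. Suppose that $\rho\le|z_l-z_m|\le1$ for distinct $l,m\le L$, and that $\|N-z_l\|\le\Lambda$ for all $l$, where $\Lambda\ge1$. If unit vectors $v_l$ satisfy $\|(N-z_l)v_l\|\le t$, then*

$$
s_{\min}([v_1,\dots,v_L])\ge L^{-1/2}(\rho/\Lambda)^L-L^{3/2}t .
$$

For the last two lemmas, assume the hypotheses of Theorem 3.2. After adjusting $K$ and $\kappa$, the matrix $G$ also satisfies Assumption A. Let

$$
A=M+X/\sqrt n,\qquad A'=M+G/\sqrt n .
$$

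Fix a square $D=[-R,R]^2\subset\mathbb C$, and let $z$ be uniform on $D$ and independent of $(X,G)$. Almost surely, $z$ is not an eigenvalue of $A$ or $A'$. Let $\delta_i(z)$ be the distance from row $i$ of $A-z$ to the span of the earlier rows. Define $\delta'_i(z)$ in the same way for $A'$.

Given $z$, $G$ and the earlier rows of $X$, the row $x_i$ is admissible, and its parameter $\nu$ has expectation at most $(K+1)n$. Suppose that $P$ and $w$ are determined by this information, and that $P$ has rank $k\ge\log^2n$. Averaging Lemma A.2 gives

$$
\mathbb P\big(\|P(w+x_i)\|\le\sqrt k\,e^{-T}\big)\le Ce^{-2T}+\frac{Cn\log^3n}{k^2T^2}+Cn^{-9}. \tag{3}
$$

**Lemma A.4.** *For every $i\le n$, we have $\mathbb P\big(\delta_i(z)\le\exp(-n^{3/4})\big)\le Cn^{-1/2}$.*

**Lemma A.5.** *Fix $\varepsilon\in(0,1/2)$ and let $m=n-\lceil\varepsilon n\rceil$. Then*

$$
\frac1n\sum_{i\le m}\big(\log\delta_i(z)-\log\delta'_i(z)\big)\to0\quad\text{in probability.}
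$$

### A.2 Proof of Theorem 3.1

**A feedback loop.** Put $s=30$ and $N=n-s$. Choose distinct indices $i_1,\dots,i_{s-1}$ uniformly at random from $\{1,\dots,n-1\}$, and set $i_s=n$. Let $I$ be the set of the other $N$ indices. Using independent randomness, define $X^0$ as follows.

* The block $I\times I$ is an $N\times N$ Ginibre matrix $G$.
* The block $I\times\{i_1\}$ is a standard complex Gaussian vector $b$.
* The entry $(i_t,i_{t+1})$ is $\pm n^{3/4}$ for $t\le s-2$, and $\pm1$ for $t=s-1$, with uniform signs. The product $\Pi$ of these entries has modulus $n^{21}$.
* The block $\{n\}\times I$ is a row vector $\varphi$, specified below.
* All other entries are zero.

Let $p(x)=\det(x-G)=\sum_jc_jx^{N-j}$. Taking a Schur complement gives

$$
\det(x-X^0)=x^sp(x)-\Pi\,p(x)\,\varphi(x-G)^{-1}b. \tag{4}
$$

Write $x^sp(x)=x^NQ(x)+r(x)$, where $Q(x)=\sum_{j\le s}c_jx^{s-j}$ and $\deg r<N$. The eigenvalues $\lambda_1,\dots,\lambda_N$ of $G$ are almost surely distinct. Let $l_1,\dots,l_N$ be unit row vectors with $l_jG=\lambda_jl_j$, and set

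$$
\varphi=-\frac1\Pi\sum_{j=1}^N\frac{\lambda_j^N\,Q(\lambda_j)}{p'(\lambda_j)\,(l_jb)}\;l_j .
$$

Since $r(\lambda_j)=-\lambda_j^NQ(\lambda_j)$, partial fractions give $\Pi\,\varphi(x-G)^{-1}b=r(x)/p(x)$. By (4),

$$
\det(x-X^0)=x^NQ(x). \tag{5}
$$

**The feedback is small.** In random order, the eigenvalues of $G$ have density [12]

$$
Z_N^{-1}\prod_{j<k}|\lambda_j-\lambda_k|^2\,e^{-\sum_j|\lambda_j|^2},\qquad Z_N=\pi^N\prod_{j=1}^Nj!\,.
$$

Dividing by $|p'(\lambda_1)|^2$ removes every factor that couples $\lambda_1$ to the other eigenvalues. Hence

$$
\mathbb E\frac{|\lambda_1|^{2N}}{|p'(\lambda_1)|^2}=\frac{Z_{N-1}}{Z_N}\int_{\mathbb C}|\lambda|^{2N}e^{-|\lambda|^2}d^2\lambda=1 .
$$

Given $G$, each $l_jb$ is standard complex Gaussian. Expanding the principal minors gives $\mathbb E|c_j|^2=\binom Nj j!\le n^j$. By union bounds and the standard norm bound for Gaussian matrices, the following hold with probability tending to one:

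$$
\max_j\frac{|\lambda_j|^N}{|p'(\lambda_j)|}\le n,\qquad \min_j|l_jb|\ge\frac1n,\qquad \|G\|\le3\sqrt n,\qquad |c_j|\le n^{1+j/2}\ \ (j\le s).
$$

On this event $|Q(\lambda_j)|\le Cn^{16}$ for all $j$. Therefore $\|\varphi\|\le Cn^{19-21}\le1/n$.

**Centering the feedback.** We obtain $X$ from $X^0$ by three changes.

1. Replace $\varphi$ by $0$ if $\|\varphi\|>1/n$.
2. Multiply each entry of $\varphi$ by an independent variable that equals $1$ with probability $1-n^{-2}$, and $1-n^2$ otherwise. This variable has mean zero and second moment less than $n^2$.
3. At each of the $O(n)$ positions outside the blocks $G$ and $b$, add an independent variable that equals $\pm n$ with probability $n^{-2}/2$ each, and $0$ otherwise.

Then $\mathbb P(X=X^0)\to1$, so (5) gives the claim about eigenvalues.

To check the assumptions, reveal $i_1,\dots,i_s$ first, and then reveal the variables attached to each position in reading order. The vector $\varphi$ is known before row $n$ begins, so every entry has conditional mean zero. The conditional variance is $1$ on the blocks $G$ and $b$, and $n^{3/2}+1$ at the $s-2$ large entries. At the remaining $O(n)$ positions it lies in $[1,2]$.

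A given position holds a large entry with probability $O(n^{-2})$, so $\mathbb E|\xi_{ij}|^2\le3$. The non-Gaussian entries have total second moment $O(n^{3/2})$, which gives (A2). By the tower property and Jensen's inequality, (A1), (A3) and the lower bound on conditional variances hold for the $\sigma$-fields of Definition 2.1. $\square$

### A.3 Proof of Theorem 3.2

Define

$$
u_n(z)=\frac1n\log|\det(A-z)|-\frac1n\log|\det(A'-z)|=\frac1n\sum_{i=1}^n\big(\log\delta_i(z)-\log\delta'_i(z)\big).
$$

Let $m=n-\lceil\varepsilon n\rceil$. We claim that, with $C$ independent of $\varepsilon$,

$$
\limsup_{n\to\infty}\mathbb P\Big(\sum_{i>m}|\log\delta_i(z)|>\varepsilon^{1/4}n\Big)\le C\varepsilon^{1/4}. \tag{6}
$$

The claim applies to $A'$ as well. Combining it with Lemma A.5 and letting $\varepsilon\to0$ shows that $u_n(z)\to0$ in probability.

Equip $D$ with normalized area, and fix $\beta\in(0,1/2)$. By Fubini's theorem and Markov's inequality, with probability tending to one the set $\{|u_n|>\beta\}$ has measure at most $\beta$.

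The functions $\log|\lambda-\cdot|-\log\max(1,|\lambda|)$ are bounded in $L^2(D)$, uniformly in $\lambda$. Hence $u_n$ is within $L^2(D)$-distance $C$ of a constant. On the event just described, that constant is bounded. Thus $\|u_n\|_{L^2(D)}\le C$, and Cauchy–Schwarz gives $\|u_n\|_{L^1(D)}\le\beta+C\sqrt\beta$.

It follows that $\|u_n\|_{L^1(D)}\to0$ in probability for every $D$. By (1), the theorem holds for smooth compactly supported $f$. Schur's inequality gives $\mathbb E\int|\lambda|^2d\mu_A\le\mathbb E\|A\|_F^2/n\le C$, and the same holds for $A'$. The conclusion therefore extends to bounded continuous $f$. The last assertion follows from the circular law for Ginibre matrices; see [8].

**Proof of claim (6).** The positive parts satisfy

$$
\sum_{i>m}\log_+\delta_i(z)\le\sum_{i>m}\delta_i(z)\le\sqrt{n-m}\,\|A-z\|_F,
$$

and the right side has expectation at most $C\sqrt\varepsilon\,n$.

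For the negative parts, put $k_i=n-i+1$. By Lemma A.4, with probability tending to one the rows with $k_i<\log^2n$ contribute at most $n^{3/4}\log^2n$.

For each other row, $\sqrt n\,\delta_i(z)=\|P(w+x_i)\|$, where $P$ has rank $k_i$ and $(P,w)$ is determined by $z$ and the earlier rows. Let $T_i=\log_+\big(\sqrt{k_i/n}\,/\,\delta_i(z)\big)$. Then (3) bounds $\mathbb P(T_i\ge T)$. Integrating this bound gives

$$
\mathbb E\min(T_i,n^2)\le C+\frac{C\sqrt n\log^{3/2}n}{k_i},\qquad \mathbb P(T_i\ge n^2)\le Cn^{-3}.
$$

Moreover, $\log_+(1/\delta_i(z))\le T_i+\sqrt{n/k_i}$. We now sum over $k_i\le\lceil\varepsilon n\rceil$. Outside an event of probability $o(1)$, the sum in (6) is at most a nonnegative variable with expectation at most $C\sqrt\varepsilon\,n+o(n)$. Markov's inequality proves (6). $\square$

### A.4 Proof of Corollary 3.3

Conditions (A1) and (A4) follow from the tower property, and (A2) follows from stationarity. With $t=(i-1)n+j$, we have $\mathcal F_{ij}^a\subseteq\mathcal Y_{t-a}$. Each summand in (A3) is therefore at most $\mathbb E\big|\mathbb E[|Y_0|^2-1\mid\mathcal Y_{-a}]\big|$. This tends to zero by reverse martingale convergence.

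A stationary GARCH series is a function of present and past innovations, so $\bigcap_t\mathcal Y_t$ is trivial by Kolmogorov's zero–one law. Its volatility is bounded below and $\zeta_0$ is not constant. Hence the unpredictability condition holds for small $\kappa$. $\square$

### A.5 Proof of Lemma A.1

Since $|\eta_l|\le2$, the Azuma–Hoeffding supermartingale, applied to real and imaginary parts, gives for every predictable sequence $\alpha$

$$
\mathbb P\big(|\eta^*\alpha|\ge t,\ \|\alpha\|\le r\big)\le4\exp\big(-t^2/(16r^2)\big). \tag{7}
$$

Let $U$ be the upper triangular part of $B$, including the diagonal. Then $\alpha=y-U\xi$ is predictable, and so is $c_j=\sum_{l<j}\bar\eta_lB_{lj}$. We have

$$
\eta^*y=\sum_jB_{jj}\bar\eta_j\xi_j+\sum_jc_j\xi_j+\eta^*\alpha .
$$

**First term.** Because $\xi_j$ is conditionally centered,

$$
\mathbb E[\bar\eta_j\xi_j\mid\mathcal H_{j-1}]=\mathbb E[\,|\xi_j|\mid\mathcal H_{j-1}]\ge\kappa^2 .
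$$

After subtracting these conditional means, the sum has second moment at most $4\nu$. So its real part is at least $3\kappa^2\tau/4$, except with probability $C\nu/\tau^2$.

**Second term.** By (7), $\max_j|c_j|\le20\sqrt{\log n}$ except with probability $4n^{-11}$. The martingale $\sum_jc_j\mathbf 1\{|c_j|\le20\sqrt{\log n}\}\xi_j$ has second moment at most $400\nu\log n$. So the second term has modulus at most $\kappa^2\tau/8$, except with probability $C\nu\log n/\tau^2+4n^{-11}$.

**Third term.** Orthogonality of the $\xi_j$ gives $\mathbb E\|U\xi\|^2\le2\mathbb E\|\xi\|^2$. When $\|y\|\le\sqrt n$, we have $\|\alpha\|\le\sqrt n+\|U\xi\|$, and this upper bound has second moment at most $4\nu$. It exceeds $r=\kappa^2\tau/(128\sqrt{\log n})$ with probability at most $C\nu\log n/\tau^2$. By (7), the event $\{\|\alpha\|\le r,\ |\eta^*\alpha|\ge\kappa^2\tau/8\}$ has probability at most $4n^{-16}$.

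Outside these exceptional events, $\|y\|\le\sqrt n$ implies $\operatorname{Re}\eta^*y\ge\kappa^2\tau/2$. $\square$

### A.6 Proof of Lemma A.2

Let $S=P(w+\xi)$ and $\mathcal E=\{\|S\|\le\sqrt k\,e^{-T}\}$.

**The range $T\le3\log n$.** We apply Lemma A.1 with $B=P$ and $y=S$, so that $\tau=k$. On $\mathcal E$ we have $\|y\|\le\sqrt n$ and $|\eta^*y|\le\|P\eta\|\sqrt k\,e^{-T}$. Since $\mathbb E\|P\eta\|^2\le4k$, the last bound is at most $\kappa^2k/4$ except with probability $Ce^{-2T}$. Therefore

$$
\mathbb P(\mathcal E)\le Ce^{-2T}+C\nu\log n/k^2+Cn^{-10},
$$

which implies the lemma in this range.

**The range $T>3\log n$.** Set $\lambda=n^2ke^{-2T}$ and $\Theta=\log(1+1/\lambda)$. Then $\Theta\ge T$ and $\mathcal E=\{\|S\|\le\sqrt\lambda/n\}$. Let $v_j=Pe_j$. On the range of $P$, define

$$
W_j=\lambda I+\sum_{l\ge j}v_lv_l^*,\qquad \ell_j=v_j^*W_{j+1}^{-1}v_j\le1/\lambda .
$$

We have $W_1=(1+\lambda)I$, $W_{n+1}=\lambda I$, and $\det W_j=(1+\ell_j)\det W_{j+1}$. Hence

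$$
\sum_{j=1}^n\log(1+\ell_j)=k\Theta,\qquad \log(1+\ell_j)\le\Theta. \tag{8}
$$

Call $j$ a *pivot* if $\ell_j\ge n^{14}$. The set of pivots is deterministic.

*Case 1: there are at least $k/2$ pivots.* For a pivot $j$, let $u=W_{j+1}^{-1}v_j$. Then

$$
u^*v_j=\ell_j,\qquad \lambda\|u\|^2+\sum_{l>j}|u^*v_l|^2=\ell_j .
$$

Apply $u^*$ to $S=Pw+\sum_l\xi_lv_l$. On $\mathcal E$ this gives

$$
\Big|\xi_j+\frac1{\ell_j}u^*\Big(Pw+\sum_{l<j}\xi_lv_l\Big)\Big|\le\frac{1+\|\xi\|}{\sqrt{\ell_j}} .
$$

If also $\|\xi\|\le n^6$, then at every pivot $\xi_j$ lies within $2/n<\kappa$ of a predictable value. Successive conditioning yields

$$
\mathbb P(\mathcal E)\le(1-\kappa)^{k/2}+\nu n^{-12}\le C\nu n^{-10}.
$$

*Case 2: there are fewer than $k/2$ pivots.* Define

$$
B_{lj}=v_l^*W_l^{-1}v_j,\qquad y_l=v_l^*W_l^{-1}S .
$$

Then $y=y^0+B\xi$ with $y^0$ deterministic, and $B_{jj}=\ell_j/(1+\ell_j)$. The Sherman–Morrison formula gives $W_l^{-1}v_lv_l^*W_l^{-1}\preceq W_{l+1}^{-1}-W_l^{-1}$. Summing over $l<j$, we obtain

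$$
\sum_{l<j}|B_{lj}|^2\le v_j^*W_j^{-1}v_j\le1 .
$$

So $B$ satisfies the hypotheses of Lemma A.1.

By (8), the non-pivots contribute at least $k\Theta/2$ to the sum of logarithms. Each non-pivot satisfies $\log(1+\ell_j)\le30B_{jj}\log n$. Thus

$$
\tau\ge\frac{kT}{60\log n}.
$$

On $\mathcal E$, Cauchy–Schwarz gives $|y_l|\le\sqrt{B_{ll}}\,\|S\|/\sqrt\lambda\le1/n$. Hence $\|y\|\le1$ and $|\eta^*y|\le2$. If $\kappa^2\tau\ge8$, Lemma A.1 gives $\mathbb P(\mathcal E)\le C\nu\log n/\tau^2+Cn^{-10}$. If $\kappa^2\tau<8$, this inequality is trivial for large $C$. Inserting the lower bound on $\tau$ completes the proof. $\square$

### A.7 Proof of Lemma A.3

Let $V=[v_1,\dots,v_L]$ and $\|c\|=1$. Choose $m$ with $|c_m|\ge L^{-1/2}$, and put $q(x)=\prod_{l\ne m}(x-z_l)$. Replacing $N$ by $z_l$ in one factor at a time shows that

$$
\|q(N)v_l-q(z_l)v_l\|\le L\Lambda^Lt .
$$

We have $q(z_l)=0$ for $l\ne m$, and $|q(z_m)|\ge\rho^L$. Therefore

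$$
\Lambda^L\|Vc\|\ge\|q(N)Vc\|\ge L^{-1/2}\rho^L-L^{3/2}\Lambda^Lt.\qquad\square
$$

### A.8 Proof of Lemma A.4

Put $t=\exp(-n^{3/4})$, $L=\lceil\log^2n\rceil$, and $z_l=z+ln^{-3}$ for $1\le l\le L$. Almost surely, no $z_l$ is an eigenvalue of $A$.

**From one point to many.** Let $\Gamma_i(z)$ be the Gram determinant of the first $i$ rows of $A-z$, with $\Gamma_0=1$. Away from the eigenvalues, $\delta_i^2=\Gamma_i/\Gamma_{i-1}$.

Fix $A$ and $\operatorname{Im}z$. Then $\Gamma_i-t^2\Gamma_{i-1}$ is a monic real polynomial of degree $2i$ in $\operatorname{Re}z$. The probability that it has a zero in $[\operatorname{Re}z,\operatorname{Re}z+Ln^{-3}]$ is at most $CLn^{-2}$. If it has none there, its sign is constant on that interval. Also, $\mathbb P(\|A\|>n/2)\le C/n$. Hence

$$
\mathbb P(\delta_i(z)\le t)\le\mathbb P(\mathcal E)+C/n,\qquad \mathcal E=\{\delta_i(z_l)\le t\text{ for all }l\le L,\ \|A\|\le n/2\}.
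$$

**Many points give many constraints.** Let $N$ be the leading $i\times i$ block of $A$. For each $l$, choose a unit vector $v_l\in\mathbb C^i$ annihilated by the first $i-1$ rows of $N-z_l$. We make this choice measurably, as a function of $z$ and the first $i-1$ rows of $X$. Pad the $v_l$ with zeros to form an $n\times L$ matrix $V$.

Row $i$ of $A-z_l$ is a combination of the earlier rows plus a vector of length $\delta_i(z_l)$. So on $\mathcal E$,

$$
\|(N-z_l)v_l\|=\big|\big((N-z_l)v_l\big)_i\big|\le t\qquad(l\le L). \tag{9}
$$

Lemma A.3 with $\rho=n^{-3}$ and $\Lambda=n$ shows that $\mathcal E\subseteq\{s_{\min}(V)\ge\sqrt t\}$. The latter event depends only on $z$ and the earlier rows.

On that event, let $P$ be the rank-$L$ projection onto the span of the columns of $\bar V$. Since $V^\top$ is onto, there is a vector $w$, determined by $z$ and the earlier rows, such that

$$
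\big(V^\top(w+x_i)\big)_l=\sqrt n\,\big((N-z_l)v_l\big)_i\qquad(l\le L).
$$

Off that event, take any fixed rank-$L$ projection and $w=0$. By (9), on $\mathcal E$,

$$
\|P(w+x_i)\|\le\frac{\|V^\top(w+x_i)\|}{s_{\min}(V)}\le\sqrt{nLt}\le\sqrt L\,\exp(-n^{3/4}/3).
$$

Now (3), with $k=L$ and $T=n^{3/4}/3$, gives $\mathbb P(\mathcal E)\le Cn^{-1/2}$. $\square$

### A.9 Proof of Lemma A.5

In this proof, constants may depend on $\varepsilon$. For $i\le m$, let $P_i$ project onto the orthogonal complement of the span of rows $1,\dots,i-1$ of $A-z$ and rows $i+1,\dots,m$ of $A'-z$. Almost surely, its rank is $r=n-m+1\ge\varepsilon n$. Let $w_i$ and $g_i$ be the $i$-th rows of $\sqrt n(M-z)$ and $G$. Define

$$
Z_i=\frac{\|P_i(w_i+x_i)\|^2}{r+\|P_iw_i\|^2},\qquad Z'_i=\frac{\|P_i(w_i+g_i)\|^2}{r+\|P_iw_i\|^2}.
$$

Consider the volume spanned by the first $m$ rows, and exchange the rows one at a time. The base-times-height formula gives

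$$
\sum_{i\le m}\big(\log\delta_i(z)-\log\delta'_i(z)\big)=\frac12\sum_{i\le m}(\log Z_i-\log Z'_i).
$$

We claim that

$$
\mathbb P(|\log Z_i|\ge T)\le C(T^{-2}+n^{-9})\qquad(T\ge3), \tag{10}
$$

$$
\frac1n\sum_{i\le m}\mathbb E|Z_i-1|\to0 . \tag{11}
$$

Given these claims, for every fixed $T\ge3$,

$$
\mathbb E\min(|\log Z_i|,n^2)\le e^{T}\,\mathbb E|Z_i-1|+C/T+Cn^{-7}.
$$

Also, $\mathbb P(\max_i|\log Z_i|>n^2)\le Cn^{-3}$. Letting $n\to\infty$ and then $T\to\infty$ shows that $n^{-1}\sum_i|\log Z_i|\to0$ in probability. The row $g_i$ is independent of $(P_i,w_i)$, so the proofs below also apply to $Z'_i$, with $a=1$. The lemma follows.

From now on we drop the index $i$ from $P_i$, $w_i$, $x_i$ and $\xi_{ij}$.

**Proof of claim (10).** We have $\mathbb EZ_i\le2+2K/\varepsilon$, which bounds the upper tail. For the lower tail, suppose that $Z_i\le e^{-T}$.

If $\|Pw\|^2\le re^{T/2}$, then $\|P(w+x)\|\le\sqrt r\,e^{-T/8}$, and (3) bounds the probability of this event.

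Otherwise $\|P(w+x)\|\le\|Pw\|/2$, so $\|x\|^2\ge re^{T/2}/4$. By Markov's inequality, this has probability at most $Ce^{-T/2}$.

**Proof of claim (11).** Put $\omega_i=n^{-1}\mathbb E\max_j|\xi_j|^2$. Condition (A2) implies that $n^{-1}\sum_i\omega_i\to0$. With $u=Pw$ and $c_j=\sum_{l<j}P_{jl}\xi_l$,

$$
(r+\|u\|^2)(Z_i-1)=2\operatorname{Re}u^*x+2\operatorname{Re}\sum_j\bar\xi_jc_j+\sum_jP_{jj}(|\xi_j|^2-1). \tag{12}
$$

The $\xi_j$ remain martingale differences when $z$ and $G$ are added to the past, and $P$ and $u$ are then known before row $i$ begins.

For the first term, which vanishes if $u=0$, orthogonality gives $\mathbb E\big[|u^*x|^2/\|u\|^2\big]\le n\omega_i$. Since $r+\|u\|^2\ge2\sqrt r\,\|u\|$, this term contributes at most $C\sqrt{\omega_i}$ to $\mathbb E|Z_i-1|$.

For the second term, orthogonality gives $\mathbb E\|c\|^2\le\mathbb E\|x\|^2\le Kn$. Davis's inequality [11] states that $\mathbb E|\sum_jd_j|\le C\,\mathbb E(\sum_j|d_j|^2)^{1/2}$ for martingale differences $d_j$. Hence

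$$
\mathbb E\Big|\sum_j\bar\xi_jc_j\Big|\le C\,\mathbb E\big[\|c\|\max_j|\xi_j|\big]\le Cn\sqrt{\omega_i}.
$$

This term also contributes at most $C\sqrt{\omega_i}$, and $n^{-1}\sum_i\sqrt{\omega_i}\to0$.

Let $\Delta_i$ be the last term of (12). It remains to show that $n^{-2}\sum_i\mathbb E|\Delta_i|\to0$. Fix $a\ge1$ and $\theta>0$. Define $P'$ in the same way as $P$, but omitting rows $i-a+1,\dots,i-1$ of $A-z$. Then $P'-P$ is a projection of rank less than $a$. So replacing $P_{jj}$ by $q_j=P'_{jj}$ changes $\Delta_i$ by at most $a(n\omega_i+1)$ in $L^1$. The weights $q_j\in[0,1]$ depend only on $z$, $G$ and the rows of $X$ up to $i-a$.

Let $t_j=|\xi_j|^2\mathbf 1\{|\xi_j|\le\theta\sqrt n\}$. The variables $q_j(t_j-\mathbb E[t_j\mid\mathcal F^a_{ij}])$ are orthogonal whenever their indices differ by at least $a$. Their sum therefore has second moment at most $2a\sum_j\mathbb Et_j^2\le2aK\theta^2n^2$. Consequently,

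$$
\begin{aligned}
\mathbb E|\Delta_i|\le{}&a(n\omega_i+1)+\theta n\sqrt{2aK}+2\sum_j\mathbb E\big[|\xi_j|^2\mathbf 1\{|\xi_j|>\theta\sqrt n\}\big]\\
&+\sum_j\mathbb E\Big|\mathbb E\big[|\xi_j|^2-1\mid\mathcal F^a_{ij}\big]\Big| .
\end{aligned}
$$

Sum over $i$ and divide by $n^2$. Then let $n\to\infty$, $\theta\to0$ and $a\to\infty$, in that order. By (A2) and (A3) the limit is zero, which proves (11). $\square$
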